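\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{algorithm}{Algorithm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\epsilon}
\newcommand{\og}{\overline\gamma}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\inn}{int}
\DeclareMathOperator{\lab}{lab}

\begin{document}
\title{Algorithmic Pirogov--Sinai theory from one deletion identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helmuth, Perkins and Regts showed that a contour model on $\Z^d$ has an FPTAS throughout any zero-free disc about the origin. We give a short proof of their theorem from a single identity, which describes the effect of deleting one vertex from the domain. The same identity gives their sampling theorem and, when the ground states are symmetric, the zero-free disc itself. We thereby recover their algorithms for the low-temperature Potts and hard-core models, on regions and on the torus, without the cluster expansion and without the theorems of Borgs and Imbrie.
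\end{abstract}

\maketitle

\section{Introduction}

At low temperatures, a typical configuration of a lattice spin system consists of patches of ground states separated by contours. Helmuth, Perkins and Regts~\cite{HPR} turned this description into algorithms for counting and sampling. Their main theorem is the following; contour models are defined in Section~\ref{secContour}.

\begin{theorem}[{\cite[Theorem 3.1]{HPR}}]\label{thmMain}
Let $d\ge2$, and let $\varphi$ be a ground state of a contour model on $\Z^d$ that satisfies Assumptions~\ref{asCompute} and~\ref{asPeierls}. Let $\delta>0$, and suppose that $Z^\varphi(\Lambda,\cdot)$ has no zero in the disc $|z|<\delta$, for every region $\Lambda$. Then at each $z$ in this disc, $Z^\varphi(\Lambda,z)$ admits an FPTAS on the class of all regions.
\end{theorem}

Contours nest, so the weight of a contour involves the partition functions of its interior, which are as hard to compute as the original one. The purpose of this paper is to give a proof in which nesting needs no separate treatment.

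We call $\hat Z$ an \emph{$\eps$-relative approximation} to $Z\neq0$ if $\hat Z=e^wZ$ for some complex $w$ with $|w|\le\eps$. An \emph{FPTAS} computes one deterministically, in time polynomial in $1/\eps$ and the number of vertices. An \emph{efficient sampling algorithm} obeys the same time bound, and its output is within total variation distance $\eps$ of the target law.

\subsection{The Potts and hard-core models}

The $q$-state Potts model gives a colouring with $j$ monochromatic edges the weight $e^{\beta j}$. Its ground states are the $q$ constant colourings. The hard-core model gives an independent set $I$ the weight $\lambda^{|I|}$. Its ground states are the even and odd sublattices. A \emph{region} is a finite $\Lambda\subset\Z^d$ whose complement is $d_\infty$-connected. \emph{Padded boundary conditions} require agreement with a given ground state at all vertices within $d_\infty$-distance $2$ of $\Lambda^c$.

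\begin{theorem}\label{thmSpin}
For $d,q\ge2$ there are $\beta^\star(d,q)$ and $\lambda^\star(d)$ such that the Potts model with $\beta>\beta^\star$ and the hard-core model with $\lambda>\lambda^\star$ have an FPTAS and an efficient sampling algorithm
\begin{enumerate}
\item[(a)] on regions of $\Z^d$ with padded boundary conditions;
\item[(b)] on the torus $\T=(\Z/n\Z)^d$, with $n$ even for the hard-core model.
\end{enumerate}
\end{theorem}

This contains Theorems 1.1--1.5 of~\cite{HPR}, where (b) is proved for $\eps\ge e^{-cn}$.

\subsubsection{Related results}

The proof of Theorem~\ref{thmMain} in~\cite{HPR} enumerates clusters of contours and evaluates their Ursell functions with a fast algorithm for the Tutte polynomial. It orders the contours by nesting, repeats this computation inside each of them, and recovers their weights from the Newton identities. The applications also use two theorems of Borgs and Imbrie~\cite{BI}, one for zero-freeness and one for the torus. The later contour algorithms of~\cite{BCHPT,BBPR,CHP} keep the cluster expansion. Among these, de Boer, Buys, Peters and Regts~\cite{BBPR} removed the restriction on $\eps$ for hard-core counting on the torus.

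For the Potts model there are other routes. Barvinok and Regts~\cite{BaR} treat simply connected domains, with better constants, and Gheissari and Sinclair~\cite{GS} analyse a Markov chain on the torus. The polymer dynamics of~\cite{CGGPSV} avoids the cluster expansion when the weights are computable and decay quickly. These methods do not give Theorem~\ref{thmMain}.

The work closest to ours in method is that of Bencs and Regts~\cite{BeR}; see also~\cite{SS}. They compute Taylor coefficients for the independence, chromatic and homomorphism polynomials by running a ratio recursion, in the style of Weitz~\cite{W}, on truncated power series. We use that device in Lemma~\ref{lemRatio}.

\subsection{Overview of the algorithms}

We define partition functions $Z^\varphi_U$ for \emph{all} finite sets $U$, by requiring each contour to lie in $U$ together with its interior. Splitting according to the outermost contour around a vertex $x$ gives
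\[
Z^\varphi_U=Z^\varphi_{U-x}+\sum_\gamma z^{\|\gamma\|}\prod_\psi Z^\psi_{U_\psi(\gamma)} .
\]
Here the inside and the outside of $\gamma$ appear on the same footing. Our contribution is the observation that this identity closes on the ratios $Z^\varphi_U/Z^\varphi_{U-x}$, taken for all ground states at once, and that it suffices for the whole theory.
\begin{enumerate}
\item Modulo $z^{m+1}$, it is a recursion of size $e^{O(m)}$ for the ratios. Barvinok's truncation bound~\cite{B} then gives Theorem~\ref{thmMain}.
\item In absolute value, it shows by induction on $|U|$ that the ratios are close to $1$ when the ground states are symmetric.
\item For $z>0$, it is a sampler.
\end{enumerate}
The induction in (2) follows Dobrushin's argument for polymer models~\cite{D96}; see~\cite{BFP} for its vertex-by-vertex form and~\cite{KP} for another inductive approach to Pirogov--Sinai theory. Comparing phases by a unit shift is also due to Dobrushin~\cite{D68}. Step (3) adapts the contour-by-contour sampler of~\cite{HPR}, which splits on the contour around $x$ in the same way. On the torus we separate small from large contours as in~\cite{BI}, and enumerate the large ones as in~\cite{BBPR}.

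\subsection{Organization and conventions}

Section~\ref{secContour} proves Theorem~\ref{thmMain} and quotes no outside result. Section~\ref{secZeros} concerns zeros, Section~\ref{secSample} concerns sampling, and Section~\ref{secSpin} proves Theorem~\ref{thmSpin}.

Throughout, $V$ is $\Z^d$ or $\T$, with $d\ge2$ and $n\ge10$; smaller tori are handled by enumeration. The words \emph{adjacent}, \emph{connected} and \emph{component} refer to the distance $d_\infty$, while \emph{edge} means a nearest-neighbour edge. We write $N(A)$ for the set of vertices within distance $1$ of $A$, and call $A,A'$ \emph{separated} if $A'\cap N(A)=\emptyset$. Every finite subset of $\Z^d$ is called \emph{small}. A subset of $\T$ is \emph{small} if it lies in a cube with at most $n/2$ vertices per side. Constants depend on the model but never on $n$, and running times may also depend on $z$. Operations on coordinates have unit cost.

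\section{Contour models and approximate counting}\label{secContour}

\subsection{Contour models}

Let $S\subset V$ be nonempty, small and connected. Exactly one component of $V\setminus S$ is infinite or, on the torus, contains more than half of the vertices. This is the \emph{exterior} $\ext S$, and the other components are \emph{interior}. The \emph{cover} $\cov S=V\setminus\ext S$ is small and connected, lies in a cube of side $|S|$, and satisfies $N(\cov S)=\cov S\cup N(S)$.

Fix finite sets $\Omega$ of spins and $\Xi$ of ground states. A \emph{contour} $\gamma$ consists of a nonempty small connected \emph{support} $\og$ and a map $\og\to\Omega$. We write $\ext\gamma$ and $\cov\gamma$ for the exterior and cover of $\og$. A \emph{contour model} specifies a set $\cC$ of contours and, for each $\gamma\in\cC$, an \emph{energy} $\|\gamma\|$ and a labelling $\lab_\gamma\colon V\setminus\og\to\Xi$ that is constant on components. The label of the exterior is the \emph{type} of $\gamma$, and $\inn_\psi\gamma$ is the union of the interior components with label $\psi$. The two assumptions of~\cite{HPR} are as follows.

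\begin{assumption}\label{asCompute}
In time $e^{O(|\og|)}$ one can decide whether $\gamma\in\cC$ and, if so, find its labels and energy.
\end{assumption}

\begin{assumption}\label{asPeierls}
Energies are integers, and $\rho|\og|\le\|\gamma\|\le C|\og|$ for constants $\rho,C>0$.
\end{assumption}

Suppose $\|\gamma\|=k$ and $x\in\cov\gamma$, and put $s=\lfloor k/\rho\rfloor$. Then $\og$ has at most $s$ vertices, all within distance $s$ of $x$, and it is traced by a walk of at most $2s$ steps. This leaves at most $(2s+1)^d3^{2ds}|\Omega|^s$ candidates for $\gamma$. Hence there is a constant $K_0$ such that
\begin{equation}\label{eqCount}
\#\{\gamma\in\cC: x\in\cov\gamma,\ \|\gamma\|=k\}\le K_0^k ,
\end{equation}
and under Assumption~\ref{asCompute} these contours can be listed in time $e^{O(k)}$.

\subsection{Partition functions of contour models}

Let $\Gamma\subset\cC$ be a finite set of contours with pairwise separated supports. A member of $\Gamma$ is \emph{external} if its support lies in the exterior of every other member. Recursively, $\Gamma$ is \emph{matching of type $\varphi$} if every external $\gamma$ has type $\varphi$ and, for every such $\gamma$ and every $\psi$, the members supported in $\inn_\psi\gamma$ are matching of type $\psi$. The empty set is matching of every type.

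Let $\cG^\varphi(U)$ consist of the matching sets of type $\varphi$ all of whose covers lie in $U$. For finite $U$ put
\[
Z^\varphi_U=Z^\varphi_U(z)=\sum_{\Gamma\in\cG^\varphi(U)}z^{\|\Gamma\|},\qquad \|\Gamma\|=\sum_{\gamma\in\Gamma}\|\gamma\| .
\]
This polynomial has constant term $1$ and degree at most $C|U|$.

The partition function $Z^\varphi(\Lambda,z)$ of a region is defined in~\cite{HPR} as the same sum over the matching sets of type $\varphi$ whose supports avoid $N(\Lambda^c)$. Since $N(\Lambda^c)$ is infinite and connected, the covers then avoid it too. Thus
\begin{equation}\label{eqRegion}
Z^\varphi(\Lambda,z)=Z^\varphi_{\Lambda^\circ}(z),\qquad \Lambda^\circ=\Lambda\setminus N(\Lambda^c).
\end{equation}

Let $\cC^\varphi(U,x)$ be the set of contours of type $\varphi$ with $x\in\cov\gamma\subset U$. For such a contour put
\[
U_\psi(\gamma)=\{y\in U\setminus N(\og):\lab_\gamma(y)=\psi\},\qquad
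W_U(\gamma)=z^{\|\gamma\|}\prod_{\psi\in\Xi}Z^\psi_{U_\psi(\gamma)} .
\]

\begin{lemma}\label{lemIdentity}
If $A,A'$ are finite and separated, then $Z^\varphi_{A\cup A'}=Z^\varphi_AZ^\varphi_{A'}$. For every finite $U$ and $x\in U$,
\begin{equation}\label{eqDelete}
Z^\varphi_U=Z^\varphi_{U-x}+\sum_{\gamma\in\cC^\varphi(U,x)}W_U(\gamma).
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma,\gamma'$ have separated supports. Suppose $\og'$ lies in an interior component $D$ of $\gamma$. The set $(V\setminus D)\cup N(\og)$ is connected, contains $\ext\gamma$ and avoids $\og'$, so it lies in $\ext\gamma'$. That is, $\cov\gamma'\subset D\setminus N(\og)$. Suppose instead that each support lies in the exterior of the other. The connected set $N(\cov\gamma)$ then avoids $\og'$ and meets $\ext\gamma'$, so the two covers are separated.

Put $I_\psi(\gamma)=\inn_\psi\gamma\setminus N(\og)$. By this dichotomy, a member of $\cG^\varphi(U)$ amounts to a set of external contours of type $\varphi$ with pairwise separated covers in $U$, together with a member of $\cG^\psi(I_\psi(\gamma))$ for each of these contours $\gamma$ and each $\psi$. Covers are connected, so the first claim follows.

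The sets in which no cover contains $x$ contribute $Z^\varphi_{U-x}$. In any other set, exactly one external contour $\gamma$ covers $x$. The sets with a given $\gamma$ contribute
\[
z^{\|\gamma\|}\,Z^\varphi_{U\setminus N(\cov\gamma)}\prod_\psi Z^\psi_{I_\psi(\gamma)} .
\]
This equals $W_U(\gamma)$, because $U_\psi(\gamma)=I_\psi(\gamma)$ for $\psi\neq\varphi$, while $U_\varphi(\gamma)$ is the union of the separated sets $I_\varphi(\gamma)$ and $U\setminus N(\cov\gamma)$.
\end{proof}

\subsection{Approximating the partition function}

By~\eqref{eqRegion}, the next statement contains Theorem~\ref{thmMain}.

\begin{theorem}\label{thmCount}
Let Assumptions~\ref{asCompute} and~\ref{asPeierls} hold, and fix $z$ and $\delta$ with $|z|<\delta$. There is an FPTAS for $Z^\varphi_U(z)$ on the class of finite sets $U$ for which $Z^\varphi_U$ has no zero of modulus less than $\delta$.
\end{theorem}

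We regard $R^\varphi_{U,x}=Z^\varphi_U/Z^\varphi_{U-x}$ as a formal power series. It has integer coefficients and constant term $1$, so it can be inverted without any hypothesis on zeros.

\begin{lemma}\label{lemRatio}
Under Assumptions~\ref{asCompute} and~\ref{asPeierls}, $R^\varphi_{U,x}$ can be computed to order $m$ in time $e^{O(m)}|U|^{O(1)}$.
\end{lemma}

\begin{proof}
Dividing~\eqref{eqDelete} by $Z^\varphi_{U-x}$ and using $Z^\psi_\emptyset=1$, we get
\begin{equation}\label{eqRatio}
R^\varphi_{U,x}=1+\sum_{\gamma\in\cC^\varphi(U,x)}z^{\|\gamma\|}\,
\frac{Z^\varphi_{U_\varphi(\gamma)}}{Z^\varphi_{U-x}}\prod_{\psi\ne\varphi}\frac{Z^\psi_{U_\psi(\gamma)}}{Z^\psi_\emptyset}.
\end{equation}
Passing from $A$ to $A\cap A'$ and then to $A'$, one vertex at a time, writes $Z^\psi_A/Z^\psi_{A'}$ as a product of $|A\triangle A'|$ ratios $R^\psi$ or their inverses. In each quotient in~\eqref{eqRatio}, the two sets differ only inside $N(\cov\gamma)$. So the term of a contour of energy $k$ is $z^k$ times a product of at most $|\Xi|(k/\rho+2)^d$ ratios or inverse ratios of subsets of $U$.

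This is the algorithm. For $m=0$, return $1$. Otherwise list the contours of each energy $k=1,\dots,m$, compute their ratios recursively to order $m-k$, and substitute in~\eqref{eqRatio}.

By~\eqref{eqCount}, there is a constant $K\ge1$ such that at most $K^k$ calls are made at order $m-k$. The largest possible total number $t(m)$ of calls therefore satisfies
\[
t(0)=1,\qquad t(m)\le1+\sum_{k=1}^mK^k\,t(m-k),
\]
and induction gives $t(m)\le(3K)^m$. Each partition function that occurs has coefficients at most $(|\Omega|+1)^{|U|}$, so the integers involved have bit length polynomial in $m$ and $|U|$. Apart from its recursive calls, each call thus takes time $e^{O(m)}|U|^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCount}]
The polynomial $Z=Z^\varphi_U$ is a product of $|U|$ ratios, and $\log Z=-\sum_{j\ge1}(1-Z)^j/j$ as a formal series. Lemma~\ref{lemRatio} therefore gives the Taylor polynomial $T_m$ of $\log Z$ of order $m$ in time $e^{O(m)}|U|^{O(1)}$. Write $Z=\prod_i(1-z/\zeta_i)$, with at most $C|U|$ factors and all $|\zeta_i|\ge\delta$, and put $\theta=|z|/\delta$. Expanding each logarithm gives Barvinok's bound
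\[
|\log Z(z)-T_m(z)|\le C|U|\,\frac{\theta^{m+1}}{1-\theta}.
\]
This is at most $\eps$ for some $m=O(1+\log(|U|/\eps))$. Output $\exp T_m(z)$.
\end{proof}

\section{Absence of zeros}\label{secZeros}

The identity~\eqref{eqDelete} also yields the zero-free disc when the ground states are symmetric in the following sense.

\begin{assumption}\label{asSym}
For all $\varphi,\psi\in\Xi$ there is $\tau\in\{-1,0,1\}^d$ such that $Z^\psi_U=Z^\varphi_{U+\tau}$ for every finite $U$.
\end{assumption}

\begin{theorem}\label{thmZeros}
Under Assumptions~\ref{asPeierls} and~\ref{asSym} there is $\delta>0$ such that, for $|z|\le\delta$, all $\varphi$ and all finite $A,A'$,
\begin{equation}\label{eqLip}
|Z^\varphi_A|\le2^{|A\triangle A'|}\,|Z^\varphi_{A'}| .
\end{equation}
In particular, taking $A=\emptyset$ shows that $Z^\varphi_{A'}\neq0$. Moreover, for all finite $U$, $x\in U$ and $m\ge0$,
\begin{equation}\label{eqTail}
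\sum_{\gamma\in\cC^\varphi(U,x),\ \|\gamma\|>m}|W_U(\gamma)|\le\tfrac12\,3^{-m}\,|Z^\varphi_{U-x}| .
\end{equation}
\end{theorem}

We first show that~\eqref{eqLip} lets us replace all labels by $\varphi$ at a cost depending only on the surface between them.

\begin{lemma}\label{lemCompare}
Let Assumption~\ref{asSym} hold, and let $L\subset U$ be finite. Let $\lab\colon V\setminus L\to\Xi$ be constant on components and equal to $\varphi$ outside $U$, and put $U_\psi=\{y\in U\setminus N(L):\lab(y)=\psi\}$. If~\eqref{eqLip} holds at $z$ for all sets of size at most $|U\setminus N(L)|$, then
\[
\prod_\psi|Z^\psi_{U_\psi}|\le4^{|N(L)|}\,|Z^\varphi_{U\setminus N(L)}| .
\]
\end{lemma}

\begin{proof}
Fix $\psi\ne\varphi$ and take $\tau$ from Assumption~\ref{asSym}. If $y\in U_\psi$, then $y+\tau\notin L$. So $y+\tau$ has label $\psi$, and hence lies in $U$. Every vertex of $(U_\psi+\tau)\setminus U_\psi$ is therefore a vertex of $N(L)\setminus L$ with label $\psi$. Let $b_\psi$ be the number of vertices of the latter kind. As $U_\psi$ and $U_\psi+\tau$ have equal size, their symmetric difference has size at most $2b_\psi$, and
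\[
|Z^\psi_{U_\psi}|=|Z^\varphi_{U_\psi+\tau}|\le4^{b_\psi}|Z^\varphi_{U_\psi}| .
\]
Now $\sum_{\psi\neq\varphi} b_\psi\le|N(L)|$. The sets $U_\psi$ are pairwise separated, so $\prod_\psi Z^\varphi_{U_\psi}=Z^\varphi_{U\setminus N(L)}$ by Lemma~\ref{lemIdentity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmZeros}]
Put $K_1=2K_0\,8^{3^d/\rho}$ and $\delta=1/(3K_1)$. We prove~\eqref{eqLip} and~\eqref{eqTail} for sets of size at most $s$ by induction on $s$, the case $s=0$ being trivial.

Let $|U|=s$, and let $\gamma\in\cC^\varphi(U,x)$ have energy $k$. The sets $U\setminus N(\og)$ and $U-x$ have fewer than $s$ vertices, and they differ in at most $|N(\og)|+1$ vertices. Lemma~\ref{lemCompare} and the induction hypothesis give
\[
|W_U(\gamma)|\le|z|^k\,4^{|N(\og)|}\,|Z^\varphi_{U\setminus N(\og)}|\le2\,|z|^k\,8^{|N(\og)|}\,|Z^\varphi_{U-x}| .
\]
Since $|N(\og)|\le3^dk/\rho$, the bound~\eqref{eqCount} shows that the contours of energy $k$ contribute at most $(K_1|z|)^k|Z^\varphi_{U-x}|\le3^{-k}|Z^\varphi_{U-x}|$. Summing over $k>m$ proves~\eqref{eqTail}.

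The case $m=0$ and~\eqref{eqDelete} show that $|Z^\varphi_U|$ and $|Z^\varphi_{U-x}|$ are within a factor $2$ of each other. Passing from $A$ to $A'$ through $A\cap A'$ gives~\eqref{eqLip}.
\end{proof}

\section{Sampling}\label{secSample}

For $z>0$, let $\mu^\varphi_U(\Gamma)=z^{\|\Gamma\|}/Z^\varphi_U$ on $\cG^\varphi(U)$. Case (b) below contains \cite[Theorem 5.5]{HPR}, which asks only for the external contours. The cluster expansion appears only because it is the hypothesis of that theorem. Our applications use case (a).

\begin{theorem}\label{thmSample}
Let Assumptions~\ref{asCompute} and~\ref{asPeierls} hold, and suppose that either
\begin{enumerate}
\item[(a)] Assumption~\ref{asSym} holds and $\delta$ is as in Theorem~\ref{thmZeros}; or
\item[(b)] $V=\Z^d$, and the cluster expansion of $\log Z^\psi(\Lambda,z)$ converges absolutely for all $\psi$, all regions $\Lambda$ and all $|z|<\delta$.
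\end{enumerate}
Then for each $0<z<\delta$ there is an efficient sampling algorithm for the measures $\mu^\varphi_U$.
\end{theorem}

\begin{algorithm}\label{algSample}
On input $(\varphi,U)$, return $\emptyset$ if $U$ is empty. Otherwise fix $x\in U$, and choose a term on the right of~\eqref{eqDelete} with probability proportional to its value.
\begin{enumerate}
\item If the term is $Z^\varphi_{U-x}$, return the result of a run on $(\varphi,U-x)$.
\item If it is $W_U(\gamma)$, return $\gamma$ together with the results of independent runs on $(\psi,U_\psi(\gamma))$, $\psi\in\Xi$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thmSample}]
We proved~\eqref{eqDelete} by a weight-preserving bijection, so the output of Algorithm~\ref{algSample} has law $\mu^\varphi_U$. Each choice reduces the total size of the sets still to be processed, so there are at most $|U|$ choices. By coupling, it suffices to make each choice with total variation error at most $\eps/(2|U|)$. We use two facts, for all inputs $(\psi,A)$:
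\begin{enumerate}
\item[(i)] $Z^\psi_A$ has no zero of modulus less than $\delta$;
\item[(ii)] the first choice is a contour of energy greater than $m$ with probability at most $|A|\theta^m$, where $\theta<1$ is a constant.
\end{enumerate}
By (ii) we may discard the contours of energy above some $m=O(1+\log(|U|/\eps))$. Polynomially many terms remain. By (i) and Theorem~\ref{thmCount}, each can be computed in polynomial time with relative error a small multiple of $\eps/|U|$. This gives the required accuracy.

In case (a), both facts follow from Theorem~\ref{thmZeros}.

In case (b), the hypothesis may refer to either of the two polymer representations used in~\cite{HPR}, and we treat them together. The polymers are the contours of type $\psi$, with weight $w$ equal to
\[
w^{\rm ext}(\gamma)=z^{\|\gamma\|}\prod_\chi Z^\chi_{I_\chi(\gamma)}
\qquad\text{or}\qquad
w^\psi(\gamma)=w^{\rm ext}(\gamma)\Big/\prod_\chi Z^\psi_{I_\chi(\gamma)} .
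\]
Compatibility means separated covers in the first case and separated supports in the second. Let $\cS$ be the set of polymers with cover in $A$. Its polymer partition function is $Z^\psi_A$, by the proof of Lemma~\ref{lemIdentity} and, in the second case, induction on $|A|$.

The cluster expansion is the Taylor series, in the weights, of the logarithm of the polymer partition function. Restricting the set of polymers therefore selects a subseries. Take a box $\Lambda$ with $A\subset\Lambda^\circ$. Restricting to $\cS$ proves (i).

Next restrict to the members of $\cS$ whose support contains a given vertex. They are pairwise incompatible, so the subseries is that of $\log(1+\sum w)$, and its absolute convergence forces $\sum|w|<1$. Hence $f=\sum_{\gamma\in\cS,\,\|\gamma\|>m}w(\gamma)$ is analytic and bounded by $|A|$ on the disc. It vanishes to order at least $m$ at the origin, so $f(z)\le|A|(z/\delta)^m$ by the Schwarz lemma. Finally, for $z>0$,
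\[
W_A(\gamma)=w^{\rm ext}(\gamma)\,Z^\psi_{A\setminus N(\cov\gamma)}=w^\psi(\gamma)\,Z^\psi_{A\setminus N(\og)}\le w(\gamma)\,Z^\psi_A ,
\]
which proves (ii).
\end{proof}

\section{Spin models and the torus}\label{secSpin}

\subsection{The contour representation}

We use the standard contours of~\cite[Chapter 7]{FV} and~\cite{HPR}, and treat both models and both choices of $V$ at once. A \emph{configuration} $\sigma$ is a $q$-colouring of $V$ or the indicator of an independent set. On $\Z^d$ we require it to agree with a ground state outside a finite set. Note that distinct ground states $\eta^\psi$ differ at every vertex.

A vertex $y$ is \emph{correct, with label $\psi$}, if $\sigma=\eta^\psi$ on $N(y)$. Adjacent correct vertices have the same label. Let $B(\sigma)$ be the set of incorrect vertices. If $B(\sigma)\ne\emptyset$, then this set and the spins on it determine $\sigma$, since the label of each component of $V\setminus B(\sigma)$ can be read from any adjacent vertex of $B(\sigma)$.

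Call an edge \emph{excited} if it is bichromatic (Potts) or has no occupied endpoint (hard-core). Let $H(\sigma)$ be the number of excited edges, divided by $2d$ in the hard-core case. In that case, summing $1-\sigma_u-\sigma_v$ over the edges $uv$ gives $H(\sigma)=\sum_y(\eta_y-\sigma_y)$. Here $\eta$ is the ground state seen at infinity or, on $\T$, either ground state. So in both models $H$ is an integer, and the weight of $\sigma$ is an explicit constant times $z^{H(\sigma)}$, with $z=e^{-\beta}$ or $z=1/\lambda$.

Both ends of an excited edge are incorrect, and $N(y)$ contains an excited edge whenever $y$ is incorrect. Hence
\begin{equation}\label{eqPeierls}
\rho|B(\sigma)|\le H(\sigma)\le d|B(\sigma)|,\qquad \rho=3^{-d}/(2d).
\end{equation}

Let $\cC$ consist of the pairs $\gamma=(B(\sigma),\sigma|_{B(\sigma)})$ for which $B(\sigma)$ is nonempty, small and connected. Write $\sigma_\gamma$ for the configuration that $\gamma$ determines. Give $\gamma$ the labels of $\sigma_\gamma$ and the energy $H(\sigma_\gamma)$. Assumption~\ref{asCompute} holds because $\sigma_\gamma$ can be reconstructed and checked in a cube of side $O(|\og|)$. Assumption~\ref{asPeierls} is~\eqref{eqPeierls}. Assumption~\ref{asSym} follows by swapping two colours or by shifting along a coordinate axis.

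Call $\sigma$ \emph{bare} if $B(\sigma)$ has no small component. On $\Z^d$, only the ground states are bare. Let $V_\psi(\sigma)$ be the set of vertices outside $N(B(\sigma))$ with label $\psi$.

\begin{lemma}\label{lemBijection}
Configurations $\sigma$ are in bijection with tuples $(\sigma_0,(\Gamma_\psi)_{\psi\in\Xi})$, where $\sigma_0$ is bare and $\Gamma_\psi\in\cG^\psi(V_\psi(\sigma_0))$. The contours in the tuple are the small components of $B(\sigma)$ with their spins, $\sigma=\sigma_0$ outside their covers, and
\[
H(\sigma)=H(\sigma_0)+\sum_\psi\|\Gamma_\psi\| .
\]
The configuration can be computed from the tuple in polynomial time.
\end{lemma}

The proof uses one standard geometric fact, see~\cite[Lemma 2]{T} or~\cite[Appendix B.15]{FV}: \emph{if $A\subset\Z^d$ is finite, $d\geq 2$, and both $A$ and its complement are connected, then $N(A)\setminus A$ is connected.} It also applies to covers on $\T$, because a cube of side at most $n/2$ with one layer added does not wrap around.

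\begin{proof}
Suppose every vertex of $N(A)\setminus A$ is correct with label $\psi$ in each of two configurations, and exchange their spins on $A$. A vertex $y\notin A$ sees no change on $N(y)$. A vertex $y\in A$ sees on $N(y)$ what it saw in the other configuration. In particular, the results are again configurations.

If $\gamma$ has type $\psi$ and $\cov\gamma\subset V_\psi(\sigma)$, we can thus \emph{insert} $\gamma$ in $\sigma$, by copying $\sigma_\gamma$ onto $\cov\gamma$. This adds the component $\og$ to $B(\sigma)$, adds $\|\gamma\|$ to $H$, gives the interior of $\gamma$ the labels $\lab_\gamma$, and changes no other label.

After a sequence of insertions in $\sigma_0$, the spin and label of a vertex are set by the innermost contour covering it, or by $\sigma_0$ if there is none. The condition for an insertion is therefore the matching condition. So the sets of contours that can be inserted, outer ones first, are exactly the unions $\bigcup_\psi\Gamma_\psi$ in the statement. This defines the map from tuples to configurations. It is injective: the contours can be read from $\sigma$, and $\sigma_0$ is recovered by filling the cover of each external contour with the ground state of its type.

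For surjectivity, let $\sigma$ not be bare. Choose a small component $S$ of $B(\sigma)$ whose cover $A$ is minimal. No other component meets $A$, since it would be small and have a smaller cover. The set $N(A)\setminus A$ is connected and consists of correct vertices, so it has a single label $\psi$. Exchange $\sigma$ and $\eta^\psi$ on $A$. One result is $\sigma_\gamma$ for a contour $\gamma$ of type $\psi$ with support $S$. The other is a configuration $\sigma'$ with $B(\sigma')=B(\sigma)\setminus S$ and $A\subset V_\psi(\sigma')$. Inserting $\gamma$ in $\sigma'$ gives $\sigma$, and we conclude by induction on the number of small components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmSpin}(a)]
Extend the configurations on $\Lambda$ by $\eta^\varphi$. The padded boundary condition says exactly that every vertex of $N(\Lambda^c)$ is correct with label $\varphi$. By Lemma~\ref{lemBijection}, these configurations correspond to the members of $\cG^\varphi(\Lambda^\circ)$. The partition function is thus $Z^\varphi_{\Lambda^\circ}(z)$ times the weight of $\eta^\varphi$ on $\Lambda$. Apply Theorems~\ref{thmZeros}, \ref{thmCount} and~\ref{thmSample}(a).
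\end{proof}

\subsection{The torus}

\begin{proof}[Proof of Theorem~\ref{thmSpin}(b)]
Let $0<z<\delta$, with $\delta$ from Theorem~\ref{thmZeros}. By Lemma~\ref{lemBijection},
\begin{equation}\label{eqTorus}
\sum_\sigma z^{H(\sigma)}=\sum_{\sigma_0\text{ bare}}W(\sigma_0),\qquad
W(\sigma_0)=z^{H(\sigma_0)}\prod_\psi Z^\psi_{V_\psi(\sigma_0)} .
\end{equation}
The bare configurations with $H=0$ are the ground states, and $W(\eta^\varphi)=Z^\varphi_\T$.

Let $\sigma_0$ be bare with $H(\sigma_0)=k\ge1$, and put $L=B(\sigma_0)$. Then $|L|\le k/\rho$. Each component of $L$ has more than $n/2$ vertices, so there are $r\le2k/(\rho n)$ components. They are traced by $r$ walks of total length at most $2k/\rho$, whose starting points can be chosen in $n^{dr}\le e^{2dk/\rho}$ ways. Since $L$ and its spins determine $\sigma_0$, there are $e^{O(k)}$ such configurations, and they can be listed in time $e^{O(k)}|\T|^{O(1)}$.

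Lemma~\ref{lemCompare} with $U=\T$ gives
\[
W(\sigma_0)\le z^k\,4^{3^dk/\rho}\,Z^\varphi_{\T\setminus N(L)}\le z^k\,4^{3^dk/\rho}\,W(\eta^\varphi).
\]
Hence, once $z$ is below a constant independent of $n$, the terms with $H(\sigma_0)>m$ make up at most a fraction $3^{-m}$ of~\eqref{eqTorus}.

Take the least $m$ with $3^{-m}\le\eps/10$. List the polynomially many bare configurations with $H\le m$, and compute each $W(\sigma_0)$ with relative error $\eps/10$ by Theorems~\ref{thmCount} and~\ref{thmZeros}. Adding these values gives the FPTAS. To sample, choose $\sigma_0$ in proportion to them, draw each $\Gamma_\psi$ from $\mu^\psi_{V_\psi(\sigma_0)}$ with error $\eps/(10|\Xi|)$ by Theorem~\ref{thmSample}(a), and apply Lemma~\ref{lemBijection}.
\end{proof}

\section{Conclusions}

Theorems~\ref{thmCount} and~\ref{thmSample}(b) require no symmetry, and they cover every model allowed in the general counting and sampling theorems of~\cite{HPR} on $\Z^d$. Symmetry is used only in Lemma~\ref{lemCompare}, on which the zero-free disc and the torus estimate rest. For ground states that are stable but not symmetric, we have not reproved the theorems of~\cite{BI}, nor the torus results \cite[Theorems 6.2 and 6.3]{HPR} deduced from them in that generality. It would be interesting to know whether an induction on~\eqref{eqDelete} can treat that case, or the unstable ground states of~\cite{BCHPT}. We have made no attempt to optimize $\beta^\star$ or $\lambda^\star$.

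\end{document}
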